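\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman{*}), ref=\roman{*}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{question}[theorem]{\indent Question}
\theoremstyle{definition}
\newtheorem*{example}{\indent Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\indent Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
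\newcommand{\isym}{\widehat{\otimes}_{\varepsilon,s,N}}
\newcommand{\psym}{\widehat{\otimes}_{\pi,s,N}}

\title[Universal octahedrality in tensor products]{Universal octahedrality and diameter two properties in tensor products of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langemets, Lima and Rueda Zoca proved that injective symmetric tensor powers of an octahedral space, and injective tensor products of two such spaces, are octahedral. We show that these products, and the powers of order at least two, are universally octahedral. This holds under a weaker hypothesis, whose exponent is optimal for the symmetric powers. We also settle two further stability problems. The projective tensor product of two spaces with the diameter two property can fail that property. If $X$ has the strong diameter two property, then the unit balls of its projective symmetric tensor powers have no denting points, but they can have arbitrarily small slices.
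\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces below are real and non-zero. In the terminology of \cite{aln}, a Banach space $X$ with unit ball $B_X$ and unit sphere $S_X$ has
\begin{enumerate}
\item the \emph{local diameter two property} (LD2P) if all slices of $B_X$ have diameter two;
\item the \emph{diameter two property} (D2P) if the same is true of all non-empty relatively weakly open subsets of $B_X$;
\item the \emph{strong diameter two property} (SD2P) if it is true of all convex combinations of slices of $B_X$.
\end{enumerate}

There are three dual notions. We call $X$
\begin{enumerate}
\item \emph{locally octahedral} (LOH) if, given $x\in S_X$ and $\eps>0$, some $y\in B_X$ satisfies $\|x\pm y\|>2-\eps$;
\item \emph{weakly octahedral} (WOH) if all non-empty relatively weak$^*$ open subsets of $B_{X^*}$ have diameter two;
\item \emph{octahedral} (OH) if, given $x_1,\dots,x_k\in S_X$ and $\eps>0$, some $y\in B_X$ satisfies $\|x_i+y\|>2-\eps$ for all $i$.
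\end{enumerate}
By \cite{hlp}, these agree with the usual definitions, and $X$ has the LD2P, the D2P or the SD2P exactly when $X^*$ is LOH, WOH or OH, respectively. Also, $X$ is LOH exactly when all weak$^*$ slices of $B_{X^*}$ have diameter two. At the other extreme, $X$ is \emph{non-rough} if $B_{X^*}$ has weak$^*$ slices of arbitrarily small diameter.

We need four stronger properties, taken from \cite{rz2}, \cite{all} and \cite{anp}.
\begin{enumerate}
\item $X$ is \emph{universally octahedral} if the space of operators $L(Z,X)$ is OH for every Banach space $Z$.
\item $X$ is \emph{almost square} (ASQ) if, given $x_1,\dots,x_k\in S_X$, there are $y_n\in S_X$ with $\|x_i\pm y_n\|\to1$ for all $i$.
\item $X$ is \emph{weakly almost square} (WASQ) if, given $x\in S_X$, there is a weakly null sequence $(y_n)$ in $S_X$ with $\|x\pm y_n\|\to1$.
\item $X$ has the \emph{symmetric strong diameter two property} (SSD2P) if, given slices $S_1,\dots,S_k$ of $B_X$ and $\eps>0$, there are $x_i\in S_i$ and $y\in B_X$ with $x_i\pm y\in S_i$ and $\|y\|>1-\eps$.
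\end{enumerate}
Both ASQ and the SSD2P imply the SD2P, and WASQ implies the D2P.

The behaviour of diameter two properties under tensor products is the subject of \cite[Question (b)]{aln}. A projective tensor product inherits the LD2P from one factor \cite[Theorem 2.7]{aln} and the SD2P from two \cite[Corollary 3.6]{blr}. Langemets, Lima and Rueda Zoca proved that $X\iten Y$ is OH if $X$ and $Y$ are, and that the injective symmetric tensor powers $\isym X$ are OH if $X$ is \cite[Theorems 2.2 and 3.1]{llr}. They later showed that one factor does not suffice: $\ell_1\iten Z$ fails to be OH for some finite-dimensional $Z$ \cite[Section 3]{llr2}. Thus universal octahedrality, which was characterized by Rueda Zoca \cite{rz2}, is strictly stronger than octahedrality. With the two tensor norms interchanged there is no stability at all. Hamad \cite{ham} recently found spaces $X$ and $Y$ with the Daugavet property for which $B_{X\iten X}$ has a strongly exposed point and $B_{(Y\pten Y)^*}$ has a weak$^*$ strongly exposed point.

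As far as we know, two cases have remained open. The first is the D2P in projective tensor products, together with weak octahedrality in injective ones; see \cite[Remark 3.5 and Question 4.2]{llr} and \cite{rz3}. The second is that of the projective symmetric tensor powers $\psym X$. In both cases positive results were known for special classes of spaces: see \cite{abr,llr,rz3} for the first and \cite{blr3,dmp,mrz,rz1} for the second.

In Section~\ref{sec:full} we introduce a scale of properties $(O_q)$ such that every OH space has $(O_2)$. We use it to prove that the injective tensor product of two OH spaces is universally octahedral (Theorem~\ref{thm:full} and Corollary~\ref{cor:two}). We then show that the projective tensor product of an ASQ space and a WASQ space can have arbitrarily small weakly open sets in its unit ball (Theorem~\ref{thm:d2p}). This completes the list of implications between diameter two properties of the factors and of a projective tensor product, for any number of factors (Corollary~\ref{cor:table}).

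Section~\ref{sec:sym} contains our improvement of \cite[Theorem 3.1]{llr}. If $N\geq2$ and $X$ is OH, or merely has $(O_N)$, then $\isym X$ is universally octahedral (Theorem~\ref{thm:main}). The exponent $N$ cannot be increased. Next we ask what survives in the space $\mathcal P(^NX)=(\psym X)^*$ of all $N$-homogeneous polynomials when $X^*$ is OH. Its norm is always nowhere Fr\'echet differentiable (Theorem~\ref{thm:dent}), but it can be non-rough, even if $X$ has the SSD2P (Theorem~\ref{thm:ssd2p}). In particular, none of the three diameter two properties passes to projective symmetric tensor powers. Section~\ref{sec:rem} contains two questions.

We write $q'$ for the exponent conjugate to $q$. A subspace $G\subseteq X^*$ is \emph{norming} if $B_G$ is weak$^*$ dense in $B_{X^*}$. For tensor products we refer to \cite{rya} and \cite{flo}. Results of \cite{llr} are numbered as in its arXiv version.

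\section{Full tensor products}\label{sec:full}

Let $1\leq q\leq\infty$. Call $y_1,\dots,y_k\in X$ \emph{$q$-bounded} if $\|(x^*(y_i))_i\|_q\leq1$ for all $x^*\in B_{X^*}$. Equivalently, $\|\sum_it_iy_i\|\leq\|t\|_{q'}$ for all $t\in\mathbb R^k$.

We say that $X$ has \emph{property $(O_q)$} if, for all non-empty relatively weak$^*$ open sets $U_1,\dots,U_k\subseteq B_{X^*}$ and all $\eps>0$, there are $q$-bounded vectors $y_1,\dots,y_k\in X$ and functionals $x_i^*\in U_i$ with
\[
x_i^*(y_i)>1-\eps\qquad(i=1,\dots,k).
\]
If this is required only for weak$^*$ slices $U_i$, we say that $X$ has \emph{property $(S_q)$}. Both properties become weaker as $q$ grows, and every Banach space has $(S_\infty)$.

Octahedrality will be used through the following standard fact (compare \cite[Theorem 2.1]{llr}).

\begin{lemma}\label{lem:ext}
Let $X$ be OH, let $E\subseteq X$ be finite-dimensional, $m\in\N$ and $0<\gamma<1$. There are $v_1,\dots,v_m\in S_X$ such that, for all $f\in B_{X^*}$ and $b\in[-1,1]^m$, some $x^*\in B_{X^*}$ satisfies $x^*|_E=(1-\gamma)f|_E$ and $x^*(v_j)=(1-\gamma)b(j)$ for all $j$.
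\end{lemma}

\begin{proof}
For every finite-dimensional $F\subseteq X$ and $\eps>0$ there is $v\in S_X$ with $\|e+tv\|\geq(1-\eps)(\|e\|+|t|)$ for $e\in F$, $t\in\mathbb R$ (see \cite{hlp}). Applying this $m$ times we get $v_j\in S_X$ with
\[
\Big\|e+\sum_jt_jv_j\Big\|\geq(1-\gamma)\Big(\|e\|+\sum_j|t_j|\Big)\qquad(e\in E,\ t\in\mathbb R^m).
\]
The Hahn--Banach theorem finishes the proof.
\end{proof}

The next proposition locates octahedrality in the scale. Combining octahedrality with finite representability in $\ell_1$, as in (i), is an idea from \cite[Section 3]{llr2}; see also \cite[Section 4]{rz4}. Part (ii) is a version of the criterion for universal octahedrality in \cite{rz2}.

\begin{proposition}\label{prop:scale}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ is OH, then $X$ has $(O_2)$.
\item If $X$ has $(S_1)$, then $L(Z,X)$ and $X\iten Z$ are OH for every Banach space $Z$.
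\end{enumerate}
\end{proposition}

\begin{proof}
(i). Given $U_1,\dots,U_k$ and $\eps$, pick $f_i\in U_i$. Choose a finite-dimensional $E\subseteq X$ and $\gamma\in(0,1)$ with $(1-\gamma)^2>1-\eps$ such that $U_i$ contains every $x^*\in B_{X^*}$ with $x^*|_E=(1-\gamma)f_i|_E$. By Dvoretzky's theorem there are $m$ and a contraction $J\colon\ell_2^k\to\ell_1^m$ with $\|Je_i\|>1-\gamma$ for all $i$. Take $v_1,\dots,v_m$ from Lemma~\ref{lem:ext} and put $y_i=\sum_j(Je_i)(j)v_j$. Then $\|\sum_it_iy_i\|\leq\|Jt\|_1\leq\|t\|_2$. The lemma, applied to $f_i$ and the vector of signs of $Je_i$, gives $x_i^*\in U_i$ with $x_i^*(y_i)>(1-\gamma)^2$.

(ii). It suffices to show that a closed subspace $H\subseteq L(Z,X)$ is OH whenever it contains $G\otimes X$ for a norming subspace $G\subseteq Z^*$. Indeed, this also applies to $X\iten Z\subseteq L(Z^*,X)$.

Let $T_1,\dots,T_k\in S_H$ and $0<\eps<1$. Choose $z_i\in S_Z$ and $g_i\in B_G$ with $\|T_iz_i\|>1-\eps$ and $g_i(z_i)>1-\eps$. By $(S_1)$ there are $1$-bounded $y_1,\dots,y_k$ and $x_i^*\in B_{X^*}$ with $x_i^*(T_iz_i)>1-\eps$ and $x_i^*(y_i)>1-\eps$. The operator $S=\sum_jg_j\otimes y_j$ lies in $B_H$, and $\sum_{j\neq i}|x_i^*(y_j)|<\eps$. Hence
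\[
\|T_i+S\|\geq x_i^*(T_iz_i+Sz_i)>1-\eps+(1-\eps)^2-\eps>2-4\eps.\qedhere
\]
\end{proof}

An OH space need not have $(S_1)$. In a tensor product, however, the reciprocals of the exponents add up.

\begin{theorem}\label{thm:full}
For $l=1,\dots,N$, let $X_l$ have $(S_{q_l})$ and let $G_l\subseteq X_l^*$ be a norming subspace. Let $H$ be a closed space of bounded $N$-linear forms on $G_1\times\dots\times G_N$ which contains $X_1\otimes\dots\otimes X_N$. Assume that fixing all variables but the $l$-th in a member of $H$ always gives an element of $X_l$. If
\[
\frac1{q_1}+\dots+\frac1{q_N}\geq1,
\]
then $H$ has $(S_1)$. In particular, $H$ is universally octahedral.
\end{theorem}

\begin{proof}
It is enough to consider slices $\{\varphi\in B_{H^*}:\varphi(A_i)>1-\alpha\}$ with $A_1,\dots,A_k\in S_H$ and $0<\alpha<1$. Let $0<\eps<1$. Choose $g_{i,l}\in B_{G_l}$ with
\begin{equation}\label{eq:keep}
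A_i(g_{i,1},\dots,g_{i,N})>1-\alpha\qquad(i=1,\dots,k).
\end{equation}
We modify these functionals for $l=1,\dots,N$ in turn. At step $l$, let $x_i\in X_l$ be obtained from $A_i$ by fixing the other variables at their current values. Apply $(S_{q_l})$ to the non-empty slices $\{x^*\in B_{X_l^*}:x^*(x_i)>1-\alpha\}$. Since $B_{G_l}$ is weak$^*$ dense, we get $q_l$-bounded vectors $y_{1,l},\dots,y_{k,l}$ and new functionals $g_{i,l}\in B_{G_l}$ such that $g_{i,l}(y_{i,l})>1-\eps$ and \eqref{eq:keep} still holds.

Put $v_i=y_{i,1}\otimes\dots\otimes y_{i,N}$. For $g_l\in B_{G_l}$, H\"older's inequality gives
\[
\sum_i|v_i(g_1,\dots,g_N)|\leq\prod_l\|(g_l(y_{i,l}))_i\|_{q_l}\leq1.
\]
So $v_1,\dots,v_k$ are $1$-bounded in $H$. Evaluation at $(g_{i,1},\dots,g_{i,N})$ belongs to the $i$-th slice, and its value at $v_i$ exceeds $(1-\eps)^N$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $X$, $Y$ and $Z$ be Banach spaces.
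\begin{enumerate}
\item If $X$ and $Y$ are OH, then every closed space of weak$^*$-to-weakly continuous operators $X^*\to Y$ containing $X\otimes Y$ is universally octahedral, and $X\iten Y\iten Z$ is OH.
\item If $X$ and $Y$ have the SD2P, then so does $X\pten Y\pten Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:scale} and Theorem~\ref{thm:full} with $q_1=q_2=2$. For (i) take $G_1=X^*$ and $G_2=Y^*$. For (ii) take $X_1=X^*$, $X_2=Y^*$, $G_1=X$, $G_2=Y$ and $H=(X\pten Y)^*$, and note that $(X\pten Y\pten Z)^*=L(Z,H)$.
\end{proof}

The factors in Theorem~\ref{thm:full} need not even be isomorphic to OH spaces.

\begin{example}
Let $JT_\infty$ be the James tree space over the tree of finite sequences of positive integers. Its norm is the supremum of the functionals $\sum_j\lambda_jI_j^*$, where $\sum_j\lambda_j^2=1$, the $I_j$ are finitely many disjoint finite segments, and $I^*(x)=\sum_{s\in I}x(s)$. This space does not contain $\ell_1$ \cite{gm}, so it has no equivalent OH norm \cite{god}.

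Consider $k$ weak$^*$ slices of the dual ball. After shrinking them, we may assume that they are defined by finitely supported vectors. The $i$-th slice contains a functional $\sum_j\lambda_{ij}I_{ij}^*$ as above. Prolong each $I_{ij}$, through an unused successor of its last node, to a node $t_{ij}$. We can do this so that the added nodes avoid the supports and all the other segments, and so that all $t_{ij}$ have the same length. The new functionals stay in their slices and take the value $1$ at $y_i=\sum_j\lambda_{ij}e_{t_{ij}}$. Moreover, $\|\sum_it_iy_i\|=\|t\|_2$. Thus $JT_\infty$ has $(S_2)$, and $JT_\infty\iten JT_\infty$ is universally octahedral.
\end{example}

We now show that nothing similar holds for the D2P or for weak octahedrality. The following observation lets us treat the two together.

\begin{rem}\label{rem:dual}
Let $H$ be a closed subspace of $Z^*$. Suppose that finitely many inequalities $h_i>\alpha_i$, with $h_i\in H$, define a non-empty subset of $B_Z$ of diameter at most $\eta$. Then they define a non-empty subset of $B_{H^*}$ of diameter at most $\eta$. Indeed, the canonical contraction $Z\to H^*$ maps $B_Z$ onto a weak$^*$ dense subset of $B_{H^*}$, and the norm of $H^*$ is weak$^*$ lower semicontinuous.
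\end{rem}

We also need the usual Rademacher estimate for diagonal tensors:
\begin{equation}\label{eq:avg}
\Big\|\sum_{i=1}^my_{i,1}\otimes\dots\otimes y_{i,N}\Big\|_\pi\leq\prod_{l=1}^N\max_\pm\Big\|\sum_{i=1}^m\pm y_{i,l}\Big\|.
\end{equation}
To see it, take independent random signs $r_{i,l}$ for $l<N$ and put $r_{i,N}=\prod_{l<N}r_{i,l}$. The tensor on the left is the expectation of $\bigotimes_l\sum_ir_{i,l}y_{i,l}$.

For $1<p<\infty$, fix a dense sequence $(z_n)$ in $S_{\ell_p}$. Let $E_p$ be the space $\ell_p\times c_0$ with the norm
\[
\|(x,a)\|=\sup\big\{|f(x)|+(1-|f(z_n)|)\,|a(n)|:f\in B_{\ell_p^*},\ n\in\N\big\}.
\]
Clearly $\max\{\|x\|,\|a\|\}\leq\|(x,a)\|\leq\|x\|+\|a\|$.

\begin{lemma}\label{lem:Ep}
The space $E_p$ is WASQ. Moreover, there are pairwise disjoint sets $\Gamma_i\subseteq\N$ such that
\[
|a(n)|\leq\frac{1-|x(i)|}{1-2^{-1/p}}\qquad\text{for all }(x,a)\in B_{E_p},\ i\in\N,\ n\notin\Gamma_i.
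\]
\end{lemma}

\begin{proof}
Let $\|(x,a)\|=1$ and write $x=tz$ with $z\in S_{\ell_p}$ and $0\leq t\leq1$. Since $|f(x)|-|f(z_n)|\leq\|z-z_n\|$ for $f\in B_{\ell_p^*}$, we have
\[
1-|a(n)|\leq\|(x,a)\pm(0,e_n)\|\leq1+\|z-z_n\|+|a(n)|.
\]
The vectors $(0,e_n)$ have norm one and are weakly null. Passing to a subsequence along which $z_n\to z$ shows that $E_p$ is WASQ. For the second assertion put $\Gamma_i=\{n:|z_n(i)|^p>1/2\}$ and take $f=e_i^*$ in the definition of the norm.
\end{proof}

\begin{proposition}\label{prop:small}
Let $N\geq2$, $1<p_1,\dots,p_N<\infty$ and $\sigma=\sum_l1/p_l$. Assume that $\sigma-1/p_l<1<\sigma$ for every $l$. Let $X_l=E_{p_l}$ for $l\geq2$, and suppose that either
\begin{enumerate}
\item $X_1=E_{p_1}$, or
\item $X_1=\ell_{p_1}\oplus_\infty c_0$ and $\sigma-1/p_1<1/2$.
\end{enumerate}
On $Z=X_1\pten\cdots\pten X_N$ define functionals $\varphi_i$ by $\varphi_i\big(\bigotimes_l(x_l,a_l)\big)=\prod_lx_l(i)$. Then the sets
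\[
U_{m,\delta}=\{u\in B_Z:\varphi_i(u)>(1-\delta)/m\text{ for }i=1,\dots,m\}\qquad(m\in\N,\ \delta>0)
\]
are non-empty, and the infimum of their diameters is zero.
\end{proposition}

\begin{proof}
Fix $m$. Put $\varphi=\sum_{i\leq m}\varphi_i$, $u_i=(e_i,0)\otimes\dots\otimes(e_i,0)$ and $u_0=\frac1m\sum_{i=1}^mu_i$. Then $u_0\in U_{m,\delta}$. Let $\Gamma_{i,l}$ be the sets of Lemma~\ref{lem:Ep} for $X_l$; in case (ii) put $\Gamma_{i,1}=\N$. Define
\[
K_i=\Big\{\bigotimes_l(e_i,a_l):a_l\in B_{c_0},\ \supp a_l\subseteq\Gamma_{i,l}\Big\},\qquad K=\bigcup_{i\leq m}K_i.
\]
On $K_i$ the norm is at most $2^N$, $\varphi_i=1$, and $\varphi_j=0$ for $j\neq i$. Let $D$ be the set of tensors $\bigotimes_l(x_l,a_l)$ with all factors in the unit balls, so that $B_Z=\overline{\conv}\,D$.

\emph{Step 1. We have $\|\varphi\|=1$. If $v_n\in D$ and $\varphi(v_n)\to1$, then $\dist(v_n,K)\to0$.}

Let $r=1/\sigma<1$. For $v\in D$, H\"older's inequality gives $\sum_i|\varphi_i(v)|^r\leq1$. Therefore
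\[
|\varphi(v)|\leq\sum_{i\leq m}|\varphi_i(v)|\leq\max_{i\leq m}|\varphi_i(v)|^{1-r}\leq1.
\]
As $\varphi(u_0)=1$, we get $\|\varphi\|=1$. For the second claim it suffices to find a subsequence with $\dist(v_n,K)\to0$. Along a subsequence, $|\varphi_i(v_n)|\to1$ for some fixed $i\leq m$. Then $\varphi_j(v_n)\to0$ for $j\neq i$, and so $\varphi_i(v_n)\to1$. Write $v_n=\bigotimes_l(x_{l,n},a_{l,n})$. After changing the signs of an even number of factors, $x_{l,n}(i)\to1$ for every $l$. Hence $x_{l,n}\to e_i$ in norm. By Lemma~\ref{lem:Ep}, the part of $a_{l,n}$ outside $\Gamma_{i,l}$ tends to zero in norm. Thus $\dist(v_n,K_i)\to0$.

\emph{Step 2. Let $C=\frac1m\sum_{i\leq m}\conv K_i$. Then $\sup_{u\in U_{m,\delta}}\dist(u,C)\to0$ as $\delta\to0$.}

By density we may consider only $u\in U_{m,\delta}\cap\conv D$. Since $\varphi(u)>1-\delta$, a convex combination representing $u$ gives weight less than $\sqrt\delta$ to those $v\in D$ with $\varphi(v)\leq1-\sqrt\delta$. By Step 1 there is $w\in\conv K$ with $\|u-w\|\leq\eps(\delta)$, where $\eps(\delta)\to0$ does not depend on $u$. Write $w=\sum_i\lambda_iw_i$ as a convex combination with $w_i\in\conv K_i$, so that $\lambda_i=\varphi_i(w)$. From $u\in U_{m,\delta}$ and $\varphi(u)\leq1$ we get $|\varphi_i(u)-1/m|\leq\delta$. Hence $|\lambda_i-1/m|\leq\delta+\eps(\delta)$, and
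\[
\dist(u,C)\leq\eps(\delta)+2^Nm(\delta+\eps(\delta)).
\]

\emph{Step 3. There is $\kappa<1$, independent of $m$, such that $\|w-u_0\|\leq2^{N+1}m^{\kappa-1}$ for all $w\in C$.}

By convexity we may take $w=\frac1m\sum_i\bigotimes_l(e_i,a_{i,l})$ with the $i$-th summand in $K_i$. Expanding, $m(w-u_0)=\sum_Jt_J$, where $J$ runs over the non-empty subsets of $\{1,\dots,N\}$ and
\[
t_J=\sum_{i=1}^m\bigotimes_ly_{i,l},\qquad
y_{i,l}=\begin{cases}(0,a_{i,l}),&l\in J,\\(e_i,0),&l\notin J.\end{cases}
\]
In $X_l$ we have $\|\sum_i\pm(e_i,0)\|=m^{1/p_l}$. When $X_l=E_{p_l}$, disjointness of supports gives $\|\sum_i\pm(0,a_{i,l})\|\leq1$. So, unless we are in case (ii) and $1\in J$, inequality \eqref{eq:avg} yields $\|t_J\|\leq m^{\sigma-1/p_l}$ for any $l\in J$.

In the remaining case, write $t_J=\sum_i(0,a_{i,1})\otimes b_i$ with $b_i\in W=X_2\pten\cdots\pten X_N$. By \eqref{eq:avg}, $\|\sum_i\pm b_i\|\leq m^{\sigma-1/p_1}$ for all signs. A norm one functional on $Z$ acts on $c_0\otimes W$ through a contraction $T\colon W\to\ell_1$. By the Cauchy--Schwarz and Khintchine inequalities, its value at $t_J$ is at most
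\begin{align*}
\sum_n\sum_i|Tb_i(n)|&\leq\sqrt m\sum_n\Big(\sum_i|Tb_i(n)|^2\Big)^{1/2}\\
&\leq\sqrt{2m}\;\mathbb E\Big\|\sum_ir_iTb_i\Big\|_1\leq\sqrt2\,m^{1/2+\sigma-1/p_1},
\end{align*}
where the $r_i$ are independent random signs. All the exponents obtained are less than $1$, which proves Step 3.

To conclude, choose first $m$ large and then $\delta$ small.
\end{proof}

\begin{theorem}\label{thm:d2p}
For every $N\geq2$ there are an ASQ space $X$ and a WASQ space $Y$ such that the unit ball of the $N$-fold product $X\pten Y\pten\cdots\pten Y$ has non-empty relatively weakly open subsets of arbitrarily small diameter. Moreover, $X^*$ is OH and $Y^*$ is WOH, but $X^*\iten Y^*\iten\cdots\iten Y^*$ is not WOH.
\end{theorem}

\begin{proof}
Let $p_1=4N/(2N+3)$ and $p_2=\dots=p_N=2N$. Then $\sigma=1+1/(4N)$ and $\sigma-1/p_1=(N-1)/(2N)<1/2$, while $\sigma-1/p_l<1$ for $l\geq2$. The space $X=\ell_{p_1}\oplus_\infty c_0$ is ASQ, as the vectors $(0,e_n)$ show, and $Y=E_{2N}$ is WASQ. Apply Proposition~\ref{prop:small}(ii). The $\varphi_i$ are elementary tensors of functionals, so Remark~\ref{rem:dual} gives the last statement.
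\end{proof}

For instance, $(\ell_{8/7}\oplus_\infty c_0)\pten E_4$ fails the D2P. We can now list all the implications that hold in general.

\begin{corollary}\label{cor:table}
Let $N\geq2$. For each $l\leq N$, require of $X_l$ the LD2P, the D2P, the SD2P or nothing, and suppose that something is required of at least one factor. If the SD2P is required of at least two factors, then $X_1\pten\cdots\pten X_N$ has the SD2P. Otherwise it has the LD2P but may fail the D2P.

The same holds for $X_1\iten\cdots\iten X_N$ with LOH, WOH and OH in place of the LD2P, the D2P and the SD2P.
\end{corollary}

\begin{proof}
The LD2P passes from one factor to a projective tensor product \cite[Theorem 2.7]{aln}, and LOH passes from one factor to an injective one (see \cite[Section 2]{llr}). The rest is Corollary~\ref{cor:two} and Theorem~\ref{thm:d2p}.
\end{proof}

\section{Symmetric tensor products}\label{sec:sym}

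We regard $x^N=x\otimes\dots\otimes x$ as the polynomial $x^*\mapsto x^*(x)^N$ on $X^*$. Then $\isym X$ is the closed linear span of these polynomials in the supremum norm over $B_{X^*}$. Its members are weak$^*$ continuous on $B_{X^*}$, and by polarization it contains every product of $N$ elements of $X$.

Put $c_N=N^N/N!$. The symmetric $N$-linear form $\check P$ of an $N$-homogeneous polynomial $P$ satisfies $\|\check P\|\leq c_N\|P\|$. In particular, $P$ is Lipschitz on the unit ball with constant $Nc_N\|P\|$.

\begin{theorem}\label{thm:main}
Let $N\geq2$. Suppose that $X$ is OH or, more generally, that $X$ has $(O_N)$. Then $\isym X$ is universally octahedral, and $(\isym X)\iten Z$ is OH for every Banach space $Z$.

The same is true of every closed space $H\supseteq\isym X$ of $N$-homogeneous polynomials on $X^*$ that are weak$^*$ continuous on $B_{X^*}$.
\end{theorem}

\begin{proof}
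By Proposition~\ref{prop:scale}, an OH space has $(O_2)$ and hence $(O_N)$, and it suffices to show that $H$ has $(S_1)$. Consider slices $\{\varphi\in B_{H^*}:\varphi(u_i)>1-\alpha\}$ with $u_1,\dots,u_k\in S_H$, and let $0<\eps<1$. For suitable signs $\theta_i$, the relatively weak$^*$ open sets
\[
U_i=\{x^*\in B_{X^*}:\theta_iu_i(x^*)>1-\alpha\}
\]
are non-empty. Take $N$-bounded $y_1,\dots,y_k$ and $x_i^*\in U_i$ with $x_i^*(y_i)>1-\eps$. Put $v_i=\theta_iy_i^N$. Since $\sum_i|v_i(x^*)|\leq1$ on $B_{X^*}$, the $v_i$ are $1$-bounded in $H$. The functional $u\mapsto\theta_iu(x_i^*)$ lies in the $i$-th slice, and its value at $v_i$ exceeds $(1-\eps)^N$.
\end{proof}

The space $\ell_1$ shows that the statement for OH spaces is false for $N=1$. The next result shows that $(O_N)$ cannot be replaced by $(O_q)$ for any $q>N$: take $p=q'$. It also gives spaces that are not OH although their powers are, because $\ell_p(X)$ is never OH for $1<p<\infty$ \cite{hlp}.

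\begin{proposition}\label{prop:sharp}
Let $X$ be OH, $1<p<\infty$ and $N\geq2$. Then $\ell_p(X)$ has $(O_q)$ for $q=\max\{2,p'\}$. The space $\isym\ell_p(X)$ is universally octahedral if $N\geq p'$, and it is not OH if $N<p'$.
\end{proposition}

\begin{proof}
Let $U_1,\dots,U_k$ be non-empty relatively weak$^*$ open subsets of the ball of $\ell_{p'}(X^*)$. For some $n$, each $U_i$ contains an element $(\alpha_{ij}f_{ij})_{j\leq n}$ with $f_{ij}\in B_{X^*}$, $\alpha_{ij}\geq0$ and $\sum_j\alpha_{ij}^{p'}=1$. Choose relatively weak$^*$ open sets $U_{ij}\ni f_{ij}$ in $B_{X^*}$ such that $(\alpha_{ij}x_{ij}^*)_j\in U_i$ whenever $x_{ij}^*\in U_{ij}$ for all $j$.

The space $X$ has $(O_q)$. So, given $\eps>0$, for each $j$ there are $q$-bounded $y_{1j},\dots,y_{kj}$ and $x_{ij}^*\in U_{ij}$ with $x_{ij}^*(y_{ij})>1-\eps$. Put $\beta_{ij}=\alpha_{ij}^{p'-1}$ and $y_i=(\beta_{ij}y_{ij})_j$. Then $\sum_j\alpha_{ij}\beta_{ij}=\sum_j\beta_{ij}^p=1$, so the value of $(\alpha_{ij}x_{ij}^*)_j$ at $y_i$ exceeds $1-\eps$. With $r=q'\leq p$, the triangle inequality in $\ell_{p/r}$ gives
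\[
\Big\|\sum_it_iy_i\Big\|^r\leq\Big(\sum_j\Big(\sum_i|t_i\beta_{ij}|^r\Big)^{p/r}\Big)^{r/p}\leq\sum_i|t_i|^r.
\]
This proves $(O_q)$, and Theorem~\ref{thm:main} covers the case $N\geq p'$.

Conversely, suppose that $\isym\ell_p(X)$ is OH. Fix $m$, and let $x_j$ be a unit vector supported on the $j$-th coordinate. Given $\eps>0$, choose $v$ with $\|v\|\leq1$ and $\|x_j^N+v\|>2-\eps$ for $j\leq m$. There are $z_j^*$ in the dual ball with $|z_j^*(x_j)|>1-\eps$ and $|v(z_j^*)|>1-\eps$. The part of $z_j^*$ outside the $j$-th coordinate has norm at most $(1-(1-\eps)^{p'})^{1/p'}$. If $\eps$ is small enough, depending only on $N$ and $p$, we may delete that part and still have $|v(z_j^*)|\geq1/2$. By \eqref{eq:avg},
\[
\frac m2\leq\sum_{j=1}^m|\check v(z_j^*,\dots,z_j^*)|\leq c_Nm^{N/p'}.
\]
Letting $m\to\infty$ gives $N\geq p'$.
\end{proof}

For the weaker forms of octahedrality we need the projective symmetric power $\psym X$. Its unit ball is the closed convex hull of $\{\pm x^N:x\in B_X\}$. Its dual is $\mathcal P(^NX)$, which contains $\isym X^*$ isometrically. On symmetric tensors its norm satisfies
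\begin{equation}\label{eq:pol}
\|u\|_\pi\leq\|u\|_{\pi,s}\leq c_N\|u\|_\pi.
\end{equation}
Part (i) below was proved for odd $N$ in \cite[Proposition 3.4]{llr}. The two parts answer the two questions in \cite[Remark 3.5]{llr}.

\begin{proposition}\label{prop:woh}
Let $N\geq2$.
\begin{enumerate}
\item If $X$ is WOH, then $\isym X$ is LOH.
\item There is a WASQ space $X$ such that the unit ball of $\psym X$ has non-empty relatively weakly open subsets of arbitrarily small diameter, and such that $\isym X^*$ is not WOH, although $X^*$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Let $\|u\|=1$ and $0<\eps<1$. For a suitable sign $\theta$ and a suitable $x\in S_X$, the set
\[
U=\{x^*\in B_{X^*}:\theta u(x^*)>1-\eps,\ x^*(x)>1-\eps\}
\]
is non-empty, so it has diameter two. Hence there are $y\in S_X$ and $x_\pm^*\in U$ with $\pm x_\pm^*(y)>1-\eps$. The polynomial $v(x^*)=\theta x^*(x)^{N-1}x^*(y)$ lies in the unit ball of $\isym X$, and $\theta(u\pm v)(x_\pm^*)>1-\eps+(1-\eps)^N$.

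(ii). Let $X=E_p$ with $p=N-1/2$. Proposition~\ref{prop:small}(i) applies with all $p_l=p$. The elements of $B_{\psym X}$ that belong to $U_{m,\delta}$ form a set which contains $\frac1m\sum_{i\leq m}(e_i,0)^N$. It is defined by the polynomials $(x,a)\mapsto x(i)^N$, which lie in $\isym X^*$. By \eqref{eq:pol}, its diameter is at most $c_N$ times that of $U_{m,\delta}$. Now use Remark~\ref{rem:dual}.
\end{proof}

Suppose now that $X$ has the SD2P. By Theorem~\ref{thm:main}, the subspace $\isym X^*$ of $\mathcal P(^NX)$ is universally octahedral for $N\geq2$. By Theorem~\ref{thm:full}, so is the space of all bounded $N$-linear forms on $X$. One would expect $\mathcal P(^NX)$ to be at least OH. We shall see that this is false, by means of the following way of producing small slices.

\begin{lemma}\label{lem:slice}
Let $x_0\in S_X$, $f\in S_{X^*}$ and $Q\in\mathcal P(^2X)$ satisfy $f(x_0)=1$ and $Q(x_0)=0$. Let $\delta,\eta>0$, and assume that
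\[
x\in B_X,\quad f(x)>1-\delta,\quad Q(x)<\delta\qquad\Longrightarrow\qquad\|x-x_0\|\leq\eta.
\]
Then, for $N\geq2$ and small $c>0$, the polynomial $P=f^N-cf^{N-2}Q$ defines a slice of $B_{\psym X}$ of diameter at most $(2Nc_N+4)\eta$.
\end{lemma}

\begin{proof}
Choose $c$ with $2c\leq\delta$ and $c^2+c\|Q\|<\min\{\delta,1/2\}$. Note that $\|P\|\geq P(x_0)=1$. The unit ball of $\psym X$ is the closed convex hull of the tensors $\theta x^N$ with $\theta=\pm1$, $x\in B_X$ and $f(x)\geq0$.

Suppose that such a tensor satisfies $\theta P(x)>\|P\|-c^2\geq1-c^2$. Since $P(x)\geq-c\|Q\|$, we have $\theta=1$. Therefore
\[
f(x)^N>1-c^2-c\|Q\|>\max\{1-\delta,1/2\}.
\]
Also $cf(x)^{N-2}Q(x)=f(x)^N-P(x)<c^2$, so $Q(x)<2c\leq\delta$. It follows that $\|x-x_0\|\leq\eta$, and hence $\|\theta x^N-x_0^N\|\leq Nc_N\eta$ by \eqref{eq:pol}.

If a convex combination $u$ of the tensors $\theta x^N$ satisfies $\langle P,u\rangle>\|P\|-c^2\eta$, then it gives weight less than $\eta$ to those with $\theta P(x)\leq\|P\|-c^2$. Thus $\|u-x_0^N\|\leq(Nc_N+2)\eta$, and the claim follows by density.
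\end{proof}

\begin{corollary}\label{cor:loh}
There is a LOH space $Y$ such that $\isym Y$ is non-rough for every $N\geq2$.
\end{corollary}

\begin{proof}
The space $Z=E_{3/2}\pten E_{3/2}$ has the LD2P, so $Y=Z^*$ is LOH. In the notation of Proposition~\ref{prop:small} and its proof, choose $U_{m,\delta}$ of diameter at most $\eta$. Put $x_0=u_0$, $f=\varphi$ and $Q=\sum_{i\leq m}(\varphi_i-\varphi/m)^2$. A point of $B_Z$ at which $f$ is close enough to $1$ and $Q$ is small enough belongs to $U_{m,\delta}$. So Lemma~\ref{lem:slice} applies. The resulting polynomial lies in $\isym Y$, and Remark~\ref{rem:dual} finishes the proof.
\end{proof}

The unit ball in the next construction is a convex hull of the kind used in \cite{blr2}. The new ingredient is a bounded quadratic form which detects the directions responsible for the SSD2P.

\begin{theorem}\label{thm:ssd2p}
There is a separable Banach space $X$ with the SSD2P such that, for every $N\geq2$, the unit ball of $\psym X$ has slices of arbitrarily small diameter. Thus $X^*$ is OH, while $\mathcal P(^NX)$ is non-rough.
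\end{theorem}

\begin{proof}
Let $T$ be the set of finite sequences of positive integers, including the empty one. For $s\in T$, write $|s|$ for its length, $s|i$ for its initial part of length $i$, and $sn$ for $s$ followed by $n$. Put $\gr(s)=\{(i,s_i):1\leq i\leq|s|\}\subseteq\N^2$.

\emph{Step 1. An auxiliary space.} Consider the vector space with basis $(d_s)_{s\neq\emptyset}$. Put $w_s=\sum_{i=1}^{|s|}d_{s|i}$, so that $w_\emptyset=0$. Define a symmetric bilinear form $\beta$ by setting $\beta(d_s,d_t)=1$ if $s$ and $t$ have the same length and agree in the last entry and in no other, and $\beta(d_s,d_t)=0$ otherwise. In $\beta(w_s,w_t)$ only the first agreement of $s$ and $t$ contributes. Hence
\begin{equation}\label{eq:beta}
\beta(w_s,w_t)=\begin{cases}1,&\gr(s)\cap\gr(t)\neq\emptyset,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Let $G$ consist of all the $w_s$ and all the vectors $h_{s,a}=\sum_na(n)d_{sn}$, where $s\in T$ and $a\in B_{\ell_2}$ is finitely supported. The number $\beta(h_{s,a},w_t)$ is zero or a single coordinate of $a$. The number $\beta(h_{s,a},h_{t,b})$ is zero or $\sum_na(n)b(n)$. So $|\beta|\leq1$ on $G\times G$.

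The Minkowski functional of $\conv(G\cup-G)$ is finite, because every $d_s$ lies in $G$. It is a norm, because it dominates the supremum of the coordinates. Let $W$ be the completion. Then $\|w_s\|\leq1$, and $\beta$ extends to a bounded form on $W$. For fixed $s$, the sequence $(d_{sn})_n$ is the image of the basis of $\ell_2$ under a contraction. Therefore
\begin{equation}\label{eq:weak}
w_{sn}=w_s+d_{sn}\longrightarrow w_s\quad\text{weakly as }n\to\infty.
\end{equation}

\emph{Step 2. The space $X$.} In $\ell_1\times c_0(\N^2)\times W$ consider the sets
\begin{align*}
A_k&=\{(e_k,y,w_s/k):s\in T,\ \|y\|\leq1,\ \supp y\subseteq\gr(s)\}\qquad(k\in\N),\\
A_0&=\{(0,y,w):\|y\|\leq1,\ \supp y\text{ finite},\ \|w\|\leq1\},
\end{align*}
and let $A=\bigcup_{k\geq0}(A_k\cup-A_k)$. Let $X$ be this product space with unit ball $\overline{\conv}\,A$. Since $(e_k,0,0)\in A_k$, we obtain an equivalent norm, with
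\[
\max\{\|\lambda\|,\|y\|,\|w\|\}\leq\|(\lambda,y,w)\|\leq\|\lambda\|+\max\{\|y\|,\|w\|\}.
\]

Let $S_1,\dots,S_m$ be slices of $B_X$. Each $S_j$ contains a point $x_j\in A$. Either $x_j\in A_0$, or $x_j=\pm(e_k,y,w_s/k)$ with $\supp y\subseteq\gr(s)$. In the second case, by \eqref{eq:weak}, we may replace $s$ by $sn$ for large $n$ without leaving $S_j$. So we may assume that all the sequences $s$ that occur have the same length $L$.

Put $x_{j,n}=x_j$ in the first case and $x_{j,n}=\pm(e_k,y,w_{sn}/k)$ in the second. Let $z_n=(0,e_{(L+1,n)},0)$, a vector of norm one. For large $n$, the points $x_{j,n}$ and $x_{j,n}\pm z_n$ belong to $A$. They converge weakly to $x_j$, so they eventually belong to $S_j$. Thus $X$ has the SSD2P.

\emph{Step 3. Small slices.} Fix $k\geq1$ and put
\[
x_0=(e_k,0,0),\qquad f(\lambda,y,w)=\lambda(k),\qquad Q(\lambda,y,w)=k^2\beta(w,w).
\]
Let $x=(e_k,y,w)=\sum_j\mu_j(e_k,y_j,w_{s^j}/k)$ be a convex combination of points of $A_k$. For every $\xi\in\N^2$, \eqref{eq:beta} gives
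\[
Q(x)=\sum_{i,j}\mu_i\mu_j\beta(w_{s^i},w_{s^j})\geq\Big(\sum_{j:\,\xi\in\gr(s^j)}\mu_j\Big)^2\geq|y(\xi)|^2.
\]
Consequently
\begin{equation}\label{eq:face}
\|x-x_0\|\leq\max\{Q(x)^{1/2},1/k\}\qquad(x\in\conv A_k).
\end{equation}
We have $f=1$ on $A_k$ and $f\leq0$ on $A\setminus A_k$. So a convex combination $x$ of points of $A$ gives weight at least $f(x)$ to $A_k$. It follows that $\dist(x,\conv A_k)\leq2(1-f(x))$ for all $x\in B_X$. Since $Q$ is Lipschitz on $B_X$, \eqref{eq:face} shows that the hypothesis of Lemma~\ref{lem:slice} holds with $\eta=2/k$ and some $\delta>0$. As $k$ is arbitrary, the unit ball of $\psym X$ has arbitrarily small slices. Non-roughness follows from Remark~\ref{rem:dual}.
\end{proof}

The small slices just constructed lie near different points for different $k$. We finish by showing that they can never shrink to a single point. Recall that a \emph{denting point} of a ball is a point that belongs to slices of arbitrarily small diameter.

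\begin{theorem}\label{thm:dent}
If $X$ has the SD2P and $N\geq2$, then the unit ball of $\psym X$ has no denting points. Hence the norm of $\mathcal P(^NX)$ is nowhere Fr\'echet differentiable.
\end{theorem}

The proof rests on a lemma. It combines the averaging technique of Davie and Gamelin \cite{dg}, which was applied to the Daugavet property in \cite{dmp}, with a random choice and an orthogonality argument. For fixed $x_0\in B_X$ and $f\in X^*$, and for $R\in\mathcal P(^NX)$ and $\eps>0$, write
\[
V(R,\eps)=\{x\in B_X:|R(x)-R(x_0)|<\eps,\ |f(x)-f(x_0)|<\eps\}.
\]

\begin{lemma}\label{lem:random}
Let $X$ have the SD2P, let $P,R\in\mathcal P(^NX)$ and let $\eps>0$. There are $y\in\conv V(R,\eps)$ and $y^+,y^-\in B_X$ such that
\[
\|y^+-y^-\|>2-\eps,\qquad|P(y^\pm)-P(y)|<\eps,\qquad|f(y^\pm)-f(x_0)|<\eps.
\]
\end{lemma}

\begin{proof}
Choose $m\in\N$ with $N^2\|\check R\|/m<\eps/2$. Put $\rho=(2m)^{-N}$, choose an integer $M>2\|\check P\|^2/(\rho\eps^2)$, and let $\gamma=\eps/(2M)$.

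We construct points $z_\omega\in B_X$ for $\omega\in\{-1,0,1\}^k$, $0\leq k\leq M$, and functionals $g_1,\dots,g_M\in S_{X^*}$. Start with $z_\emptyset=x_0$. At step $k$, let $F_k\subseteq X^*$ be the finite set consisting of $f$, of $g_1,\dots,g_{k-1}$, and of all functionals $\check R(\,\cdot\,,z_{\omega^2},\dots,z_{\omega^N})$ with $\omega^2,\dots,\omega^N$ of length $k-1$. The space $X^*$ is OH. So Lemma~\ref{lem:ext}, applied with one vector, and Goldstine's theorem give $g_k\in S_{X^*}$ and, for each $\omega$ of length $k-1$, points $z_{(\omega,\pm1)}\in B_X$ such that
\[
\pm g_k(z_{(\omega,\pm1)})>1-\gamma,\qquad|h(z_{(\omega,\pm1)}-z_\omega)|<\gamma\quad(h\in F_k).
\]
Put also $z_{(\omega,0)}=z_\omega$.

For sequences in $\Omega=\{-1,0,1\}^M$ we then have:
\begin{enumerate}
\item $|f(z_\omega)-f(x_0)|\leq\eps/2$;
\item $\omega_kg_k(z_\omega)>1-\eps/2$ whenever $\omega_k\neq0$;
\item $|\check R(z_{\omega^1},\dots,z_{\omega^N})-R(x_0)|\leq\eps/2$ whenever $\omega^1,\dots,\omega^N$ have pairwise disjoint supports.
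\end{enumerate}
Each statement follows by adding at most $M$ errors of size $\gamma$. For (iii), observe that passing from the initial parts of length $k-1$ to those of length $k$ changes at most one argument of $\check R$.

Let $\mu$ be the probability on $\Omega$ under which the coordinates are independent and take each of the values $1$ and $-1$ with probability $1/(2m)$. Define
\[
y=\mathbb E_\mu z_\omega,\qquad y_k^\pm=\mathbb E_\mu(z_\omega\mid\omega_k=\pm1).
\]
By (i) and (ii), $|f(y_k^\pm)-f(x_0)|<\eps$ and $\|y_k^+-y_k^-\|>2-\eps$ for every $k$.

We check that $y\in\conv V(R,\eps)$. For each $k$, independently, choose an index $j\leq m$ and a sign uniformly at random. Let $\omega_k^j$ be that sign and let $\omega_k^i=0$ for $i\neq j$. The random sequences $\omega^1,\dots,\omega^m$ have disjoint supports, and each has law $\mu$. So $y$ is the expectation of $z=\frac1m\sum_jz_{\omega^j}$. In the multilinear expansion of $R(z)$, the proportion of terms with a repeated index is at most $N^2/(2m)$. By (iii),
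\[
|R(z)-R(x_0)|\leq\eps/2+N^2\|\check R\|/m<\eps.
\]
Together with (i), this shows that every value of $z$ lies in $V(R,\eps)$.

It remains to choose $k$. On the product space $(\Omega^N,\mu^N)$ put $\Phi(\omega^1,\dots,\omega^N)=\check P(z_{\omega^1},\dots,z_{\omega^N})$. The event $C_k^\pm=\{\omega_k^1=\dots=\omega_k^N=\pm1\}$ has probability $\rho$. By multilinearity, $P(y)=\mathbb E\Phi$ and $P(y_k^\pm)=\mathbb E(\Phi\mid C_k^\pm)$. Thus
\[
P(y_k^\pm)-P(y)=\mathbb E(\Phi\psi_k^\pm),\qquad\text{where }\psi_k^\pm=\rho^{-1}\mathbf 1_{C_k^\pm}-1.
\]
For a fixed sign, the functions $\psi_1^\pm,\dots,\psi_M^\pm$ are independent with mean zero, hence orthogonal, and $\|\psi_k^\pm\|_2^2\leq1/\rho$. Bessel's inequality yields
\[
\sum_{k=1}^M\big(|P(y_k^+)-P(y)|^2+|P(y_k^-)-P(y)|^2\big)\leq\frac{2\|\check P\|^2}{\rho}<M\eps^2.
\]
Some summand is therefore less than $\eps^2$. Take $y^\pm=y_k^\pm$ for the corresponding $k$.
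\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dent}]
For $g\in B_{X^*}$, the formula $T_g(x^N)=g(x)^{N-1}x$ defines a linear contraction $T_g\colon\psym X\to X$.

Suppose that $u$ is a denting point; then $\|u\|=1$. Every slice meets $\{\pm x^N:x\in B_X\}$. So, after replacing $u$ by $-u$ if necessary, $u=\lim_nx_n^N$ with $x_n\in B_X$. Choose $n$ with $\|x_n^N-u\|<1/2$, and let $g\in S_{X^*}$ norm $x_n$. Then $\langle g^N,u\rangle>0$. Along a subsequence, $g(x_n)$ therefore has a non-zero limit, and $x_n=g(x_n)^{1-N}T_g(x_n^N)$ converges. Thus $u=x_0^N$ for some $x_0\in S_X$.

Fix $f\in S_{X^*}$ with $f(x_0)=1$. For $x\in B_X$,
\[
\|x-x_0\|\leq\|x-T_f(x^N)\|+\|T_f(x^N-u)\|\leq N|1-f(x)|+\|x^N-u\|.
\]
Since $u$ is a denting point, every ball centred at $x_0$ contains a set of the form $V(R,\eps)$.

We use this twice. First choose $P$ and $\alpha>0$ such that $V(P,2\alpha)$ has diameter at most $1$. Let $\eta>0$ be such that $|P(y)-P(x_0)|<\alpha$ whenever $\|y-x_0\|\leq\eta$. Then choose $R$ and $0<\eps<\min\{\alpha,1\}$ with $V(R,\eps)\subseteq x_0+\eta B_X$. Take $y$ and $y^\pm$ from Lemma~\ref{lem:random}. By convexity $\|y-x_0\|\leq\eta$, so $y^+$ and $y^-$ belong to $V(P,2\alpha)$. But $\|y^+-y^-\|>1$, a contradiction.

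Finally, by \v Smulyan's criterion \cite[Chapter I]{dgz}, a point of Fr\'echet differentiability of the dual norm would strongly expose a point of $B_{\psym X}$. That point would be a denting point.
\end{proof}

\section{Final remarks and open questions}\label{sec:rem}

For every $N\geq2$ we now know what each form of octahedrality of $X$ implies for $\isym X$. If $X$ is OH, the power is universally octahedral. If $X$ is WOH, the power is LOH but need not be WOH. If $X$ is LOH, the power can be non-rough. In Proposition~\ref{prop:sharp} the powers pass directly from not being OH to being universally octahedral, which suggests the following.

\begin{question}
Let $N\geq2$. If $\isym X$ is OH, must it be universally octahedral?
\end{question}

Rueda Zoca \cite{rz1} proved that $\psym X$ has the SD2P if $X$ has the \emph{sequential SD2P}, a strengthening of the SSD2P formulated with $c_0$-sequences. He left open whether the two properties of $X$ coincide. Theorem~\ref{thm:ssd2p} shows that they do not.

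The proof of Theorem~\ref{thm:dent} uses the fact that a denting point has the form $\pm x_0^N$. It therefore does not decide the next question.

\begin{question}
Let $X$ have the SD2P. Can the unit ball of $\psym X$ have a point of weak-to-norm continuity?
\end{question}

\end{document}
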